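\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}
\def\kbar{{\overline{k}}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\bA{\mathbb{A}}
\def\bG{\mathbb{G}}
\def\ade{\mathbf{A}}
\def\intade{\mathbf{O}}

\begin{document}
\title[A short proof of the uniformization theorem]{A short proof of the uniformization theorem for $\cG$-bundles}
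\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heinloth's theorem that a family of torsors under a generically semisimple parahoric group scheme on a projective curve becomes trivial outside a given point after a faithfully flat base change. For a single torsor we use Steinberg's theorem, the Chinese remainder theorem and the divisibility of a Jacobian. The passage to families is formal and works for every smooth affine group scheme. We also recover the \'etale form of the theorem, and we show by an example that over an imperfect field it is not enough to impose the parahoric condition before passing to the algebraic closure.
\end{abstract}
\maketitle

Drinfeld and Simpson \cite{DS} proved that a family of principal bundles under a semisimple group on a projective curve is trivial on the complement of a point, locally for the flat topology on the base. This is what allows one to study the moduli stack of bundles through the affine Grassmannian. Pappas and Rapoport conjectured the same for parahoric group schemes over an algebraically closed field (\cite{PR2}, Section 3), and Heinloth proved their conjecture in \cite{He}. The purpose of this note is to give a much shorter proof.

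We first fix the setting. Let $C$ be a smooth, projective, geometrically connected curve over a field $k$, with function field $K$. Let $x\in C$ be a closed point and put $X:=C-x$. Let $\cG$ be a smooth affine group scheme over $C$ whose generic fibre $G$ is connected and semisimple. We write $Z$ for the kernel of the simply connected covering $\tilde G\to G$ and $n$ for the order of the finite group scheme $Z$. We call $\cG$ \emph{parahoric} if its geometric fibres are connected and if, at every point where the fibre is not semisimple, its restriction to the complete local ring is a parahoric group scheme in the sense of \cite{BT}, 5.2.6.

\begin{theorem}\label{main}
Assume that one of the following conditions holds:
\begin{enumerate}
\item[(a)] The group scheme $\cG_\kbar$ over $C_\kbar$ is parahoric.
\item[(b)] The integer $n$ is invertible in $k$.
\end{enumerate}
Then for every $k$-scheme $S$ and every $\cG$-torsor $\cP$ on $C\times S$ there is an fppf covering $S'\to S$ such that $\cP$ is trivial on $X\times S'$.
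\end{theorem}

In case (a) there is no restriction on the characteristic or on the ramification of $G$. This case is the main theorem of \cite{He}, and its hypothesis needs a comment. In \cite{He}, Theorem 1, it is $\cG$ itself that is assumed to be parahoric, and the proof replaces $k$ by $\kbar$. If $k$ is perfect, then $\cG_\kbar$ is again parahoric, so (a) applies. If $k$ is imperfect this can fail, but (b) still gives the printed statement unless the characteristic divides $n$. In the remaining case the printed statement is false in general, as we show in Section \ref{example}. So it has to be read as in (a).

For simply connected groups, \cite{He}, Theorem 4 provides an \'etale covering. A variant of our argument gives this as well.

\begin{theorem}\label{etale}
Assume that $n$ is invertible in $k$ and that $G$ is quasi-split over the maximal unramified extension of the local field at $x$. Then the covering in Theorem \ref{main} can be chosen to be \'etale.
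\end{theorem}

The second assumption is automatic if $k$ is perfect or if $\cG$ is semisimple at $x$. It is also among the standing hypotheses under which parahoric group schemes are defined (\cite{BT}, 5.1.1).

Let us compare the two proofs of Theorem \ref{main}. Heinloth first treats simply connected groups, using the ind-scheme structure of twisted affine flag varieties, their connectedness \cite{PR1} and a study of their tangent spaces. He then analyses the obstruction to lifting a family of torsors to the simply connected covering. This involves integral models of $Z$, a theorem of Chai and Yu, the components of moduli stacks of torsors under tori, and the Kottwitz homomorphism. We need none of these. Our observation is that the theorem for geometric points already implies the theorem for families. Indeed, applied to a geometric generic point of the moduli stack $\Bun_\cG$, it yields one flat morphism $W\to\Bun_\cG$ over which the universal torsor is trivial on $X$. Any other family can be moved so as to meet $W$ by regluing it at $x$ with a constant loop. For a geometric point, a short ad\`elic argument treats all isogeny types at once.

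Several of the ideas have a history. The use of approximation to trivialize torsors on affine curves is due to Harder \cite{Ha}. The divisibility of the Jacobian appears in \cite{DS}, and induced tori are used in \cite{He}. Combining generic flatness with homogeneity is the classical way to show that orbit maps are flat. Fargues and Scholze (\cite{FS}, Proposition III.3.1) spread out a modification from a geometric point to prove uniformization on the Fargues--Fontaine curve, where the trivial bundle is an open point of the moduli stack. The tangent space argument needed for Theorem \ref{etale}, but not for Theorem \ref{main}, is taken from \cite{He} and \cite{GPS}. The later proofs of related results that we know of concern constant groups \cite{BF} or group schemes that are reductive on the whole curve (\cite{GPS}, \cite{BrSc}, and \cite{HD}, Theorem 6.7).

The proof of Theorem \ref{main} occupies Sections \ref{points} and \ref{families}. The first two sections state the standard results that it uses.

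\medskip
\noindent{\bf Notations:} A lower index denotes base change. For a closed point $y$ of a smooth curve, $\cO_y$ is the complete local ring and $K_y$ its field of fractions. Torsors are right torsors, and cohomology of group schemes is taken in the fppf topology.

\section{Preliminaries on moduli of torsors and gluing}\label{prel}

In this section $\cG$ may be any smooth affine group scheme over $C$.

The stack $\Bun_\cG$ of $\cG$-torsors on $C$ is algebraic and locally of finite type over $k$, with affine diagonal (\cite{HR}, Theorem 1.3, applied to $B\cG\to C$). It is smooth, because the obstructions to deforming a torsor lie in $H^2$ of a coherent sheaf on a curve (see \cite{GPS}, Section 4).

For a finitely generated $k$-algebra $R$, let $D_R$ be the spectrum of the completion of $\cO_{C_R}$ along $x_R$, and put $D_R^\circ:=D_R\times_CX$. If $x$ is rational, these are $\Spec R[[t]]$ and $\Spec R((t))$. By formal gluing, a torsor on $C_R$ is the same as a torsor on $X_R$, a torsor on $D_R$ and an isomorphism between them over $D_R^\circ$. For quasi-coherent modules this is \cite{Stacks}, Tag 05ES; see also \cite{BL}. That equivalence respects tensor products, so it extends to affine schemes with $\cG$-action, and being a torsor can be checked on the fpqc covering $X_R\sqcup D_R\to C_R$.

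Given a torsor $\cP$ on $C_R$ and a section $\sigma\in\cP(D_R^\circ)$, we denote by $\cP^\sigma$ the torsor obtained by gluing $\cP|_{X_R}$ to the trivial torsor on $D_R$ by means of $\sigma$. Note that $G(K_x\otimes_kR)$ acts on the set $\cP(D_R^\circ)$.

\begin{lemma}\label{glue}
Let $\cP$ and $\cQ$ be $\cG$-torsors on $C_R$.
\begin{enumerate}
\item If $\varphi\colon\cQ|_{X_R}\to\cP|_{X_R}$ is an isomorphism and $q\in\cQ(D_R)$, then $\cQ\cong\cP^{\varphi(q)}$.
\item We have $\cP^\sigma|_{X_R}=\cP|_{X_R}$, and the formation of $\cP^\sigma$ commutes with base change in $R$.
\item \'Etale locally on $\Spec R$, the torsor $\cP$ has a section over $D_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) follow by comparing gluing data. A finite scheme over a strictly henselian local ring is a disjoint union of strictly henselian local schemes. Since $\cP\to C_R$ is smooth and surjective, it therefore has a section over $x_R$, \'etale locally on $\Spec R$. By smoothness this section lifts successively to all infinitesimal neighbourhoods of $x_R$. As $\cP\to C_R$ is affine, these lifts define a section over $D_R$.
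\end{proof}

\section{Reminder on quasi-split groups}\label{groups}

Like \cite{He}, we start from the following classical result (\cite{BoSp}, 8.6; see also \cite{Se}, II.3.3 and III.2.2--2.3).

\begin{theorem*}[Steinberg, Borel--Springer]
Let $F$ be the function field of a curve, or the field of Laurent series, over an algebraically closed field. Then every connected reductive $F$-group $H$ is quasi-split and satisfies $H^1(F,H)=1$.
\end{theorem*}

Now let $F\supset K$ be a field over which $G$ is quasi-split, and let $T\subset B\subset G_F$ be a maximal torus and a Borel subgroup. Let $\tilde T\subset\tilde B\subset\tilde G_F$ be their preimages, and let $U^+$ and $U^-$ be the unipotent radicals of $\tilde B$ and of its opposite with respect to $\tilde T$. We need three facts, valid over any such $F$:
\begin{enumerate}
\item[(Q1)] All pairs $(T,B)$ are conjugate under $G(F)$, and the $F$-varieties $U^\pm$ are affine spaces (\cite{Bo}, \S\S20--21).
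\item[(Q2)] $H^1(F,\tilde T)=0$. Indeed, the Galois group permutes the fundamental weights, so $\tilde T$ is an induced torus.
\item[(Q3)] The group $\tilde G(F)$ is generated by $U^+(F)$ and $U^-(F)$ (\cite{Ti}, 1.1.2 and \cite{BoTi}, 6.2). This comes down to matrix identities in $\mathrm{SL}_2$ and $\mathrm{SU}_3$.
\end{enumerate}

\begin{lemma}\label{delta}
The boundary map $\delta_F\colon G(F)\to H^1(F,Z)$ is a homomorphism to an abelian group killed by $n$. Its restriction to $T(F)$ is surjective, and its kernel is generated by the images of $U^+(F)$ and $U^-(F)$.
\end{lemma}
\begin{proof}
The first assertion holds because $Z$ is central of order $n$. The second follows from $T=\tilde T/Z$ and (Q2). The kernel is the image of $\tilde G(F)$, so the third follows from (Q3).
\end{proof}

\section{The case of geometric points}\label{points}

In this section $k$ is algebraically closed, $\cG$ satisfies (a) or (b), and $\Omega\supset k$ is an algebraically closed field.

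\begin{proposition}\label{pointwise}
Every $\cG$-torsor on $X_\Omega$ is trivial.
\end{proposition}

In case (a) we will use only the following property of $\cG$:
\begin{enumerate}
\item[(T)] For every closed point $y\in X$, some Borel subgroup of $G_{K_y}$ has a maximal torus whose inclusion extends to a homomorphism from its connected N\'eron model to $\cG_{\cO_y}$.
\end{enumerate}
This is part of the construction of parahoric group schemes (\cite{BT}, 4.4 and 4.6). At points where $\cG$ is semisimple it holds because $\cG_{\cO_y}$ is split. Thus our proof also covers the other Bruhat--Tits group schemes built from the connected N\'eron model of the torus.

By the theorem of Steinberg and Borel--Springer we can choose $T\subset B\subset G$ over $K$. Let $L/K$ be a finite separable extension with $T_L\cong\bG_m^r$. The normalization $X'$ of $X$ in $L$ is a smooth connected affine curve, and so is $X'_\Omega$. Put $\cI:=\Res_{X'/X}\bG_m^r$. This is a smooth group scheme with connected fibres, and we have the norm homomorphism
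$$\nu\colon\cI_K=\Res_{L/K}T_L\longrightarrow T.$$
Over a separable closure of $K$ it is the product map $T^{[L:K]}\to T$. Hence $\nu$ is surjective and its kernel is a torus. We abbreviate $\delta_{K_y}$ to $\delta_y$.

\begin{lemma}\label{local}
For every closed point $y\in X_\Omega$, the homomorphism $\delta_y\circ\nu\colon\cI(K_y)\to H^1(K_y,Z)$ is surjective and maps $\cI(\cO_y)$ into $\delta_y(\cG(\cO_y))$.
\end{lemma}
\begin{proof}
Since $H^1(K_y,\ker\nu)=0$, the map $\cI(K_y)\to T(K_y)$ is surjective. So the first claim follows from Lemma \ref{delta}.

The group $\cI(\cO_y)$ is a product of copies of $\Omega[[t]]^\times$. In case (b) it is $n$-divisible, hence killed by $\delta_y\circ\nu$.

In case (a), let $z\in X$ be the image of $y$. If $z$ is the generic point, then $K\subset\cO_y$, and so $\nu(\cI(\cO_y))\subset\cG(\cO_y)$. Otherwise, by (Q1), the torus given by (T) at $z$ has the form $gT_{K_z}g^{-1}$ with $g\in G(K_z)$. By the N\'eron mapping property (\cite{BLR}, 10.1), $g\nu g^{-1}$ extends to a homomorphism from $\cI_{\cO_z}$ to the N\'eron model of this torus. It lands in the identity component because $\cI$ has connected fibres. Therefore $g\,\nu(\cI(\cO_y))\,g^{-1}\subset\cG(\cO_y)$. This suffices, since $\delta_y$ is invariant under conjugation.
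\end{proof}

\begin{proof}[Proof of Proposition \ref{pointwise}]
From now on (a) and (b) enter only through Lemma \ref{local}. So we extend scalars in $C,X',\cG,\cI,\nu$ and assume that $\Omega=k$. Let $\ade$ be the restricted product of the $K_y$ over the closed points $y\in X$, and let $\intade:=\prod_{y\in X}\cO_y$. It is enough to prove that
\begin{equation}\label{classnumber}
G(\ade)=G(K)\cdot\cG(\intade).
\end{equation}
Indeed, a torsor $\cP$ on $X$ has a point $p\in\cP(K)$ by the theorem of Steinberg and Borel--Springer, and $\cP(\cO_y)\neq\emptyset$ for all $y$ by smoothness. As $p$ is integral at almost all $y$, there is $g\in G(\ade)$ with $pg_y\in\cP(\cO_y)$ for all $y$. If $g\in\gamma\,\cG(\intade)$ with $\gamma\in G(K)$, then $p\gamma\in\cP(K)$ is integral at every $y$, so it is a section over $X$.

To prove \eqref{classnumber}, consider the homomorphism
$$\delta=(\delta_y)\colon G(\ade)\longrightarrow M:=\bigoplus_{y\in X}H^1(K_y,Z)/\delta_y(\cG(\cO_y)).$$
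It suffices to show that $\delta(G(K))=M$ and that $\ker\delta\subset G(K)\cG(\intade)$.

By Lemma \ref{local}, $\delta\circ\nu$ induces a surjection from $\cI(\ade)/\cI(\intade)=\Div(X')^r$ onto $M$. Since $\cI(K)=(L^\times)^r$ maps to $G(K)$, the group $M/\delta(G(K))$ is a quotient of $\Pic(X')^r$. As $X'$ is affine, $\Pic(X')$ is a quotient of the group of $k$-points of the Jacobian of its smooth compactification, so it is divisible. Thus $M/\delta(G(K))$ is divisible and killed by $n$, hence zero.

Now let $g\in\ker\delta$. Then $g\,\cG(\intade)=e\,\cG(\intade)$ for some $e\in G(\ade)$ with $e_y\in\ker\delta_y$ for all $y$ and $e_y=1$ for almost all $y$. By Lemma \ref{delta}, $e$ is the image of an $\ade$-point under the product map $(U^+\times U^-)^l\to G$, for some $l$. The source of this map is an affine space over $K$. Since $X$ is affine, $K$ is dense in $\ade$ by the Chinese remainder theorem. Hence $e$ lies in the closure of $G(K)$, and its open neighbourhood $g\,\cG(\intade)$ meets $G(K)$.
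\end{proof}

\section{The case of families}\label{families}

The next statement uses no group theory.

\begin{proposition}\label{spread}
Let $k$ be algebraically closed and let $\cG$ be any smooth affine group scheme over $C$. Assume that for every algebraically closed field $\Omega\supset k$, every $\cG$-torsor on $C_\Omega$ is trivial on $X_\Omega$. Let $S=\Spec R$ be of finite type over $k$ and let $\cP$ be a $\cG$-torsor on $C_S$. Then there is an affine, faithfully flat morphism of finite type $S'\to S$ such that $\cP$ is trivial on $X_{S'}$.
\end{proposition}
\begin{proof}
{\em Construction of one flat family.} Since $\Bun_\cG$ is smooth and non-empty, there is a smooth morphism $\Spec A\to\Bun_\cG$ with $A$ a finitely generated integral $k$-algebra. Let $\Omega$ be an algebraic closure of its field of fractions. By assumption the corresponding torsor has a section over $X_\Omega$. This section is defined over $X_{A'}$ for some finitely generated $A$-subalgebra $A'\subset\Omega$. By generic flatness, after inverting a non-zero element of $A$ we may assume that $A'$ is flat over $A$. So $W:=\Spec A'$ is a non-empty $k$-scheme of finite type with a flat morphism $W\to\Bun_\cG$, and the universal torsor is trivial on $X_W$. Choose $w\in W(k)$ and let $\cQ$ be the corresponding torsor on $C$.

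{\em Moving the given family.} By Lemma \ref{glue} (3) we may assume that $\cP$ has a section $\sigma$ over $D_R$. Let $s\in S(k)$. Both $\cQ$ and $\cP_s$ are trivial on $X$, and $\cQ$ has a section over $D_k$. By Lemma \ref{glue} (1) we thus have $\cQ\cong\cP_s^\tau$ for some $\tau\in\cP_s(K_x)$. Write $\tau=\sigma_sg$ with $g\in G(K_x)$, and put
$$\cP':=\cP^{\sigma g}.$$
By Lemma \ref{glue} (2), this torsor on $C_S$ agrees with $\cP$ on $X_S$, and $\cP'_s\cong\cQ$. Use $\cP'$ to map $S$ to $\Bun_\cG$ and form the fibre product
$$S'_s:=S\times_{\Bun_\cG}W.$$
This is an affine scheme, flat and of finite type over $S$. Its image in $S$ is open, and it contains $s$ because $\cP'_s\cong\cQ$. Over $X\times S'_s$ the torsor $\cP$ agrees with $\cP'$, which is pulled back from $X_W$ and is therefore trivial.

As $s$ varies, these open images contain all closed points of $S$. So finitely many of them cover $S$, and we let $S'$ be the disjoint union of the corresponding $S'_s$.
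\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $S$ is affine. Since $\cP$ is of finite presentation, we may also assume that $S$ is of finite type over $k$. Choose a point $\overline x\in C_\kbar$ above $x$, so that $X_\kbar\subset C_\kbar-\overline x$. Propositions \ref{pointwise} and \ref{spread}, applied to $(C_\kbar,\overline x)$, give an fppf covering of $S_\kbar$ of finite type over which $\cP$ is trivial on $X$. The covering and the trivialization are defined over a finite extension $k'/k$, and $S_{k'}\to S$ is an fppf covering.
\end{proof}

\begin{remark}
Let $\Gr_{\cG,x}$ be the functor of $\cG$-torsors on $C$ with a trivialization on $X$. Theorem \ref{main} says that $\Gr_{\cG,x}\to\Bun_\cG$ is surjective for the fppf topology. This map is also formally smooth, because torsors are smooth and $X$ is affine. This is the form of the theorem given in \cite{He}, Theorem 5.
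\end{remark}

\section{Existence of \'etale coverings}

To prove Theorem \ref{etale} we repeat the argument of Proposition \ref{spread} with a smooth morphism $W\to\Bun_\cG$. By the limit arguments just used, we may assume that $S=\Spec R$ is of finite type and that $k$ is separably closed. Then $G$ is quasi-split over $F:=K_x$, and we use the notation of Section \ref{groups}. By a \emph{polynomial loop} we mean an element of $G(F[a_1,\dots,a_m])$ for some $m$.

\begin{lemma}\label{chart}
There is a smooth morphism $W\to\Bun_\cG$ from an affine scheme such that the universal torsor is trivial on $X_W$ and some point of $W(k)$ maps to the trivial torsor.
\end{lemma}
\begin{proof}
Let $\mathfrak h\subset\Lie\tilde G_F$ be the set of derivatives at $0$ of morphisms $\bA^1_F\to\tilde G_F$ sending $0$ to $1$. Products and rescalings of such morphisms show that $\mathfrak h$ is an $F$-subspace. It contains $\Lie U^\pm$ by (Q1). It is stable under conjugation by the Zariski dense subgroup $\tilde G(F)$, so it is an ideal. Over $\overline F$ the brackets of opposite root vectors are the derivatives of the coroots, and these span $\Lie\tilde T$ because $\tilde G$ is simply connected. Hence $\mathfrak h=\Lie\tilde G_F$, which equals $\Lie G_F$ because $n$ is invertible.

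Since $X$ is affine, the gluing map $\Lie G_F\to H^1(C,\Lie\cG)$ is surjective. So there are $\gamma_1,\dots,\gamma_m\in G(F[a])$ with $\gamma_i(0)=1$ whose derivatives at $0$ span $H^1(C,\Lie\cG)$ over $k$. Regluing the trivial torsor by $\gamma_1(a_1)\cdots\gamma_m(a_m)$ defines a morphism $\bA^m_k\to\Bun_\cG$. Its differential at $0$ maps onto $H^1(C,\Lie\cG)$, the space of first order deformations of the trivial torsor. As source and target are smooth, the morphism is smooth on an affine neighbourhood $W$ of $0$.
\end{proof}

The following lemma is trivial if $k$ is perfect.

\begin{lemma}\label{interpolate}
Let $k'/k$ be a finite extension and let $g\in G(F\otimes_kk')$. Then $g=\gamma(b)$ for some polynomial loop $\gamma$ and some $b\in\bA^m(k')$.
\end{lemma}
\begin{proof}
The extension $k'/k$ is purely inseparable, and its degree $q$ is prime to $n$. The ring $F':=F\otimes_kk'$ is a field, namely the local field of $C_{k'}$ at the unique point above $x$. The $q$-th powers in $F'$ lie in $F$. It follows that the $q$-th powers in $T(F')$ lie in $T(F)$, as one checks over a Galois extension of $F$ splitting $T$. Multiplication by $q$ is bijective on $H^1(F',Z)$, so Lemma \ref{delta} gives $\delta_{F'}(T(F))=H^1(F',Z)$. Hence $g=tu_1\cdots u_l$ with $t\in T(F)$ and each $u_i$ in the image of $U^+(F')$ or $U^-(F')$. Identify $U^\pm$ with affine spaces over $F$ and write the coordinates of the $u_i$ as $F$-linear combinations of finitely many elements $b_j\in k'$. Replacing each $b_j$ by a variable $a_j$ gives $\gamma$.
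\end{proof}

\begin{proof}[Proof of Theorem \ref{etale}]
We may assume that $\cP$ has a section $\sigma$ over $D_R$. By Proposition \ref{pointwise} over $\kbar$, every closed point of $S$ lifts to a point $s\in S(k')$, with $k'/k$ finite, such that $\cP_s$ has a section $\tau$ over $X_{k'}$. On $D^\circ_{k'}=\Spec(F\otimes_kk')$ write $\tau=\sigma_s\gamma(b)$, with $\gamma$ and $b$ as in Lemma \ref{interpolate}. The torsor $\cP^{\sigma\gamma}$ defines a morphism $\bA^m_S\to\Bun_\cG$. It sends $(s,b)$ to $\cP_s^\tau$, which is trivial. With $W$ as in Lemma \ref{chart}, the morphism
$$\bA^m_S\times_{\Bun_\cG}W\longrightarrow S$$
is therefore smooth, its image contains the given closed point, and it trivializes $\cP$ on $X$. These morphisms form a smooth covering of $S$, and smooth surjections have sections \'etale locally.
\end{proof}

\section{An example over an imperfect field}\label{example}

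Belkale and Fakhruddin \cite{BF} pointed out that bundles under a semisimple group on a singular affine curve need not be trivial if the characteristic divides $n$. Weil restriction from a regular curve that is not smooth carries this over to parahoric group schemes.

\begin{proposition}
Let $k=\mathbb F_3(a)$, $C=\mathbb P^1_k$ and $x=\infty$. There are a parahoric group scheme $\cG$ over $C$ with semisimple generic fibre, a finite extension $k'/k$ and a $\cG$-torsor on $C_{k'}$ that is non-trivial on $X_{S'}$ for every non-empty $k'$-scheme $S'$.
\end{proposition}
\begin{proof}
Write $X=\Spec k[u]$, and let $C'$ be the normalization of $C$ in the separable quadratic extension $v^2=u^3-a$. Since $u^3-a$ is irreducible, the preimage of $X$ is $X'=\Spec k[u,v]/(v^2-u^3+a)$. Put $\cG:=\Res_{C'/C}\PGL_3$. This group scheme is smooth and affine with connected geometric fibres, and it is semisimple away from the two branch points $u^3=a$ and $\infty$. At a branch point $y$, its group of points over the strict henselization of $\cO_y$ is $\PGL_3(O')$, where $O'$ is a discrete valuation ring. This is the stabilizer of a vertex of the building. A smooth affine model is determined by this group of points (\cite{BT}, 1.7), so $\cG$ is parahoric.

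Let $k':=k(a^{1/3})$. Then $X'_{k'}=\Spec k'[z^2,z^3]$, where $z^2=u-a^{1/3}$ and $z^3=v$. Let $\cL$ be the line bundle on $C'_{k'}$ given by the ideal of the smooth point $z=1$. For every field $\Omega\supset k'$ we have
$$\Pic(X'_\Omega)\cong(\Omega[z]/z^2)^\times/\Omega^\times\cong(\Omega,+),$$
and this group is killed by $3$. The class of $\cL$ in it is non-zero. Indeed, a generator of the ideal would be a scalar multiple of $z-1$, which does not lie in $\Omega[z^2,z^3]$.

The Weil restriction of the $\PGL_3$-torsor attached to $\cL\oplus\cO^2$ is a $\cG$-torsor on $C_{k'}$. Suppose it is trivial on $X_{S'}$ with $S'\neq\emptyset$. Then for some field $\Omega\supset k'$ we have $\cL\oplus\cO^2\cong\cM^{\oplus3}$ on $X'_\Omega$, with $\cM$ a line bundle. Taking determinants gives $\cL\cong\cM^{\otimes3}\cong\cO$, a contradiction.
\end{proof}

\begin{remark}
The group scheme $\cG_\kbar$ of this example shows that, even over an algebraically closed field, condition (a) cannot be weakened to connectedness of the fibres.
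\end{remark}

\begin{thebibliography}{99}
\bibitem{BL} A. Beauville, Y. Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995), 335--340.
\bibitem{BF} P. Belkale, N. Fakhruddin, \emph{Triviality properties of principal bundles on singular curves}, Algebr. Geom. 6 (2019), 234--259.
\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{BoSp} A. Borel, T. A. Springer, \emph{Rationality properties of linear algebraic groups II}, T\^ohoku Math. J. 20 (1968), 443--497.
\bibitem{BoTi} A. Borel, J. Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. 97 (1973), 499--571.
\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem{BT} F. Bruhat, J. Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES 60 (1984), 5--184.
\bibitem{BrSc} M. Bruneaux, F. Scavia, \emph{Comb smoothing and local triviality of homogeneous spaces over a relative curve}, arXiv:2607.02014.
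\bibitem{DS} V. G. Drinfeld, C. Simpson, \emph{$B$-structures on $G$-bundles and local triviality}, Math. Res. Lett. 2 (1995), 823--829.
\bibitem{FS} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem{GPS} P. Gille, R. Parimala, V. Suresh, \emph{Local triviality for $G$-torsors}, Math. Ann. 380 (2021), 539--567.
\bibitem{HR} J. Hall, D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019), 1633--1675.
\bibitem{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.
\bibitem{Ha} G. Harder, \emph{Halbeinfache Gruppenschemata \"uber Dedekindringen}, Invent. Math. 4 (1967), 165--191.
\bibitem{He} J. Heinloth, \emph{Uniformization of $\cG$-bundles}, Math. Ann. 347 (2010), 499--528; arXiv:0711.4450.
\bibitem{PR1} G. Pappas, M. Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. 219 (2008), 118--198.
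\bibitem{PR2} G. Pappas, M. Rapoport, \emph{Some questions about $\cG$-bundles on curves}, Adv. Stud. Pure Math. 58 (2010), 159--171.
\bibitem{Se} J.-P. Serre, \emph{Cohomologie galoisienne}, 5th ed., Lecture Notes in Math. 5, Springer, 1994.
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem{Ti} J. Tits, \emph{Groupes de Whitehead de groupes alg\'ebriques simples sur un corps}, S\'eminaire Bourbaki, Exp. 505, Lecture Notes in Math. 677, Springer, 1978, 218--236.
\end{thebibliography}
\end{document}
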